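\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{On the generic invariance of Fano type in dimension three}
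\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for contractions of threefolds onto a base of positive dimension, being of Fano type passes from a Zariski dense set of members of a family to the geometric generic member. As an application, we answer a question of Choi, Li and Zhou for families of projective threefolds whose generic member has positive anticanonical Iitaka dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal variety $X$, projective over $Z$, is of \emph{Fano type} over $Z$ if there is a klt pair $(X,\Delta)$ such that $-(K_X+\Delta)$ is ample over $Z$. Boundedness arguments often place a collection of such varieties in a family. They only show, however, that a Zariski dense set of fibers is of Fano type, and they give no control on the boundaries $\Delta$. This led Choi, Li and Zhou to the following question, which Kim later stated as a conjecture. It is the geometric counterpart of a problem of Schwede and Smith on varieties of globally $F$-regular type \cite[Question 7.1]{SS10}.

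\begin{conjecture}[{\cite[Question 1.1]{CLZ25}, \cite[Conjecture 1.1]{Kim25}}]\label{conj}
Let $\cX\to T$ be a projective surjective morphism of complex varieties. Assume that $X_t$ is of Fano type for every $t$ in a Zariski dense set $\Sigma$ of closed points. Then the geometric generic fiber is of Fano type.
\end{conjecture}

The main results available are the following.

\begin{theorem}[{\cite[Theorem 1.2]{CLZ25}}]
Conjecture \ref{conj} holds if $\Sigma$ is the complement of countably many proper subvarieties, if the fibers over $\Sigma$ are klt weak Fano varieties, or if they have klt complements of bounded index.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Kim25}}]\label{kim}
Conjecture \ref{conj} holds if $\vol(-K_{X_t})$ is constant on $\Sigma$, or if the fibers are surfaces.
\end{theorem}

Here we study families of threefolds, with no uniformity assumption on the fibers over $\Sigma$. Our main result settles the relative form of the problem in this dimension. It covers del Pezzo fibrations, conic fibrations, birational contractions and, when $\cX=\cZ$, singularities of klt type.

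\begin{theorem}\label{main relative}
Let $\cX\to\cZ$ be a projective morphism of quasi-projective complex varieties over a variety $T$, and let $X\to Z$ be its geometric generic fiber. Assume that, for a Zariski dense set of closed points $t\in T$, the morphism $X_t\to Z_t$ is a contraction, $\dim X_t=3$, $\dim Z_t>0$, and $X_t$ is of Fano type over $Z_t$. Then $X$ is of Fano type over a neighborhood of every point of $Z$.
\end{theorem}

A projective threefold can be treated with Theorem \ref{main relative} as soon as some multiple of its anticanonical divisor moves.

\begin{theorem}\label{main absolute}
Conjecture \ref{conj} holds if the geometric generic fiber $X$ is a threefold with $\kappa(X,-K_X)>0$.
\end{theorem}

In particular, for threefolds, the constancy of the volume in Theorem \ref{kim} can be replaced by a lower bound. This has the following consequence.

\begin{corollary}\label{main volumes}
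Let $\mathcal{B}$ be a bounded set of complex projective threefolds of Fano type, and let $v>0$. Then the members of $\mathcal{B}$ with $\vol(-K_X)\geq v$ have only finitely many anticanonical volumes, and they have klt complements of bounded index.
\end{corollary}

We do not obtain all of Conjecture \ref{conj} in dimension three. The case that remains open is described in Theorem \ref{remaining}. There, the anticanonical divisor has Iitaka dimension zero and positive numerical dimension.

The natural approach to Theorem \ref{main relative} is to run an anticanonical MMP on one fiber and to extend its steps to the family, as is done for adjoint divisors in \cite{KM92,dFH11,HMX18}. As observed in \cite{CLZ25}, Birkar's theorem on complements \cite{Bir19} provides a log canonical Calabi--Yau boundary on the family. A flip can be extended if some component of this boundary is positive on the flipping curve. The difficulty comes from curves that lie in one component and miss all the others.

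We never flip such a curve. We run the MMP along a pencil $sD-F$ of divisors supported on the boundary, so that a curve of this kind can only appear when a coefficient of $sD-F$ changes sign. At that moment, the effective part of $sD-F$ defines a factorization of the contraction, and we continue over the intermediate base.

After recalling some facts about Calabi--Yau pairs, we construct the models that carry these pencils. We then carry out the MMP in a family. This proves Theorem \ref{main relative} when a fiber is contained in the boundary, and a second induction removes that assumption. We end with the applications to Conjecture \ref{conj}.

\section{Some facts about Calabi--Yau pairs}

Varieties are quasi-projective over an algebraically closed field of characteristic zero, and divisors have rational coefficients. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\cO_X=\cO_Z$. Its \emph{Fano type locus} $Z^\circ$ is the set of points of $Z$ having a neighborhood over which $X$ is of Fano type. We use the results of \cite{KM98,BCHM10} freely.

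\begin{defn}
A pair $(X,B)$ is \emph{Calabi--Yau over $Z$} if it is log canonical and $K_X+B\sim_{\Q,Z}0$. An \emph{interior divisor} is a prime divisor on $X$ that is not a component of $B$. Two Calabi--Yau pairs over $Z$ are \emph{equivalent} if they are crepant birational over $Z$ and have the same interior divisors.
\end{defn}

For instance, a Calabi--Yau pair is equivalent to its $\Q$-factorial dlt models.

\begin{lemma}\label{FT models}
Let $(X,B)$ be Calabi--Yau over $Z$, with $X$ of Fano type over $Z$. A normal variety $X'$, projective over $Z$, is of Fano type over $Z$ in each of the following cases:
\begin{enumerate}
\item there is a birational contraction $X\dashrightarrow X'$ over $Z$;
\item there is a crepant birational morphism $(X',B')\to(X,B)$ with $B'\geq0$, and every exceptional divisor is a component of $B'$ or has center not contained in $\Supp B$;
\item some pair $(X',B')$ is equivalent to $(X,B)$.
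\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard, see \cite[Lemma 2.8]{PS09}. Choose a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$, and set $\Delta_\epsilon=(1-\epsilon)B+\epsilon\Delta$ for $0<\epsilon\ll1$. In case (2), the crepant pullback of $\Delta_\epsilon$ is effective, and it makes $X'$ a klt weak log Fano variety over $Z$. In case (3), the divisors of $X'$ that are exceptional over $X$ have log discrepancy less than $1$ for $(X,\Delta_\epsilon)$. We extract them by \cite[Corollary 1.4.3]{BCHM10}, and apply (2) and (1).
\end{proof}

The next lemma lets us replace a base by an intermediate one.

\begin{lemma}\label{tower}
Let $(X,B)$ be a $\Q$-factorial Calabi--Yau pair over $Z$, and let $z\in Z$. Let $g\colon X\to Y$ be a contraction over $Z$ whose Fano type locus $Y^\circ$ is not empty. Let $\Psi\geq0$ be supported on $B$, with $\Psi\sim_{\Q}g^*H$ and $H$ ample over $Z$. Assume that every log canonical center of $(X,B)$ meeting the fiber over $z$ is contained in $\Supp\Psi$ or meets $g^{-1}(Y^\circ)$. Then $z\in Z^\circ$.
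\end{lemma}

\begin{proof}
We may assume that $Z$ is affine and that every log canonical center meets the fiber over $z$. Let $\mathfrak b$ be the base ideal of $-mK_X$ relative to $Y$, where $m$ is sufficiently divisible. Since $Y^\circ$ is covered by finitely many open sets over which $X$ has a klt complement, $(X,\mathfrak b^{1/m})$ is klt over $Y^\circ$. Also, $-K_X$ is big over $Y$. For $k$ large and divisible, $-K_X+k\Psi$ is big over $Z$ and $|m(-K_X+k\Psi)|$ has base ideal $\mathfrak b$. Let $m\Theta$ be a general member. Then $(X,\Theta)$ is klt over $Y^\circ$.

Set $\Delta=(1-\delta)(B-\epsilon\Psi)+\delta\Theta$, with $0<\delta\ll\epsilon\ll1$. The center of any log canonical place of $(X,B-\epsilon\Psi)$ meets $g^{-1}(Y^\circ)$. Computing on a log resolution, we see that $(X,\Delta)$ is klt. Furthermore, $\Delta$ is big over $Z$, and
\[
-(K_X+\Delta)\sim_{\Q,Z}\big((1-\delta)\epsilon-\delta k\big)\Psi
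\]
is nef over $Z$. Hence $X$ is of Fano type over $Z$.
\end{proof}

Taking $Y=Z$ and $\Psi=0$ gives the following.

\begin{corollary}\label{locus}
Let $X\to Z$ be a contraction, and let $(X,B)$ be a $\Q$-factorial Calabi--Yau pair over $Z$. If $Z^\circ\neq\emptyset$, then $Z\setminus Z^\circ$ is a union of images of log canonical centers.
\end{corollary}

\begin{remark}\label{reduced}
Let $(X,B)$ be a $\Q$-factorial dlt threefold pair that is Calabi--Yau over $Z$, and set $M=B-\lfloor B\rfloor$. Then $(X,B+\epsilon M)$ is dlt and $K_X+B+\epsilon M\sim_{\Q,Z}\epsilon M$. By the MMP and abundance for threefolds \cite{KMM94,Fuj10}, this pair has a good minimal model $X'$ over $Z$. Only components of $M$ are contracted, so $(X',B')$ is equivalent to $(X,B)$. The divisor $M'$ defines a contraction $X'\to Y$ over $Z$, and $(X',\lfloor B'\rfloor)$ is Calabi--Yau over $Y$. By Lemmas \ref{FT models} and \ref{tower}, if $Y^\circ=Y$, then $Z^\circ=Z$.
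\end{remark}

We now fix the language for families. Let $T$ be a complex variety, let $\Sigma\subset T$ be a Zariski dense set of closed points, and let $\K$ be an algebraic closure of $\C(T)$. Any finite collection of varieties, morphisms and divisors over $\K$ spreads out over $T$ after a dominant generically finite base change. We make such base changes without mention, replacing $\Sigma$ by its preimage. A point of $\Sigma$ is \emph{general} if it lies in a dense open set that depends on the objects at hand.

\begin{defn}
A contraction $X\to Z$ over $\K$ is of \emph{dense Fano type} if $X_t$ is of Fano type over $Z_t$ for general $t\in\Sigma$.
\end{defn}

This property survives shrinking $Z$, replacing $Z$ by an intermediate base, and the operations of Lemma \ref{FT models}. The following is the relative form of the first assertion of \cite[Theorem 1.2]{CLZ25}.

\begin{lemma}\label{complement}
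Let $X\to Z$ be of dense Fano type, and let $z\in Z$ be a closed point. After shrinking $Z$ around $z$, there is a pair $(X,B)$ that is Calabi--Yau over $Z$.
\end{lemma}

\begin{proof}
Assume that $Z$ is affine. Apply \cite[Theorems 1.7 and 1.8]{Bir19} to an anticanonical minimal model of a $\Q$-factorialization of $X_t$. We obtain $N$, independent of $t$, and sections $\theta^t$ of $\cO_{X_t}(-NK_{X_t})$ such that $(X_t,\frac1N\dv\theta^t)$ is log canonical over $z_t$.

Choose generators $\theta_1,\dots,\theta_r$ of the $\cO(Z)$-module $H^0(X,-NK_X)$. They specialize to generators for general $t$. Let $W\to X$ be a resolution on which they span a free linear system plus a fixed divisor with simple normal crossing support, when regarded as rational sections of $\omega_W^{-N}$. Let $\theta$ be a general linear combination. If $E$ is a component of the fixed divisor that meets the fiber over $z$, then
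\[
\ord_E\theta=\min_i\ord_E\theta_i\leq\ord_{E_t}\theta^t\leq N.
\]
Thus $B=\frac1N\dv_X\theta$ has the required properties.
\end{proof}

\section{Split models}

A \emph{stratum} of a reduced divisor is an irreducible component of an intersection of some of its components. Following \cite{dFKX17}, a $\Q$-factorial log canonical pair $(X,S)$ with $S$ reduced is \emph{qdlt} if every log canonical center of codimension $c$ lies in $c$ components of $S$. It then lies in no other component, and the log canonical centers are the strata of $S$.

Let $(X,S)$ be dlt, with $S$ reduced. The monomial valuations at the generic points of the strata form a rational cone complex. By a \emph{subdivision} we mean the result of finitely many star subdivisions at rational rays. It defines a simplicial toroidal modification of the simple normal crossing locus of $(X,S)$.

\begin{defn}
A projective crepant birational morphism $\pi\colon(X',S')\to(X,S)$ is a \emph{model of the subdivision} if $S'$ is the reduced preimage of $S$, and $X'$ is isomorphic to the toroidal modification at the generic points of all the strata of either.
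\end{defn}

\begin{lemma}\label{toroidal}
If $S$ is $\Q$-Cartier, every subdivision has a $\Q$-factorial qdlt model whose exceptional divisors are components of $S'$.
\end{lemma}

\begin{proof}
Take a log resolution that is an isomorphism over the simple normal crossing locus, and perform the star subdivisions on it. We get a simplicial toroidal variety $p\colon W\to X$. Let $S_W$ be the sum of the log canonical places on $W$. Let $E_j$ be the other exceptional divisors, with log discrepancies $a_j>0$. For small $\delta,\epsilon>0$, the boundary
\[
\Delta=S_W+(1-\delta)\textstyle\sum E_j-\epsilon p^*S
\]
is klt, and $K_W+\Delta\sim_{\Q,X}\sum(a_j-\delta)E_j$. The corresponding MMP over $X$ contracts exactly the $E_j$, and it is an isomorphism outside their union. No stratum of $S_W$ lies in this union.
\end{proof}

A function that is linear on each cone of a subdivision gives a divisor supported on the boundary of any model, and we use the same symbol for both. Given effective divisors $D$ and $F$ supported on a reduced divisor $S$, with $\Supp D=S$, we write
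\[
\Phi_s=sD-F=\Phi_s^+-\Phi_s^-,
\]
where $\Phi_s^+$ and $\Phi_s^-$ are effective and have no common component.

\begin{defn}\label{def split}
Let $X$ be projective over an affine base, and assume that the components of $S$ are $\Q$-Cartier. A divisor is \emph{log mobile} if its stable base locus lies in $S$ and contains no stratum. A number $s>0$ is \emph{critical} if some component of $S$ has coefficient zero in $\Phi_s$. We say that $(D,F)$ is \emph{split at $s$} if:
\begin{enumerate}
\item the supports of $\Phi_s^+$ and $\Phi_s^-$ are disjoint; and
\item every stratum $V\not\subset\Supp\Phi_s^+$ either meets $\Supp\Phi_s^-$, or is a divisor at whose generic point some $|k\Phi_s|$ defines an immersion of $X$.
\end{enumerate}
\end{defn}

\begin{remark}\label{persist}
A stratum meets a component of $S$ exactly when the two contain a common stratum. Hence log mobility and splitting are preserved by a birational map that is an isomorphism in codimension one and at the generic points of the strata on both sides.
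\end{remark}

\begin{proposition}\label{pencil}
Let $(X,S)$ be a dlt Calabi--Yau pair over an affine variety $Z$, where $S$ is reduced and has $\Q$-Cartier components. Assume that $X$ is of Fano type over $Z$. Let $F\geq0$ be supported on $S$, with $-F$ semi-ample. Then there are a subdivision and a positive function $D$, linear on its cones, with the following property.

For every finite set $I$ of positive rational numbers there is a further subdivision such that:
\begin{enumerate}
\item on each new ray, $\Phi_s$ vanishes for some $s\in I$;
\item on each of its models with $\Q$-Cartier boundary components, $D$ is log mobile and $(D,F)$ is split at every $s\in I$.
\end{enumerate}
In particular, we can arrange that $(D,F)$ is split at all of its critical values.
\end{proposition}

\begin{proof}
Let $X^q\to X$ be a small $\Q$-factorialization. Write $S^q\sim_{\Q,Z}A+\Delta$, with $A$ ample and $(X^q,\Delta)$ klt. The function $u\mapsto u(\Delta)$ is rational and piecewise linear on the cone complex. Choose a subdivision on whose cones it is linear, and let $\pi\colon(X^1,S^1)\to(X^q,S^q)$ be the model given by Lemma \ref{toroidal}. Then $\pi^*\Delta=\Delta_S+\Delta'$, where $\Delta_S$ is supported on $S^1$ and $\Delta'\geq0$ contains no stratum.

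The coefficients of $\pi^*S^q-\Delta_S$ along $S^1$ are log discrepancies of $(X^q,\Delta)$, so they are positive. Choose a small exceptional divisor $N$ such that $A'=\pi^*A-N$ is ample. Then
\[
D=\pi^*S^q-\Delta_S-N\sim_{\Q,Z}A'+\Delta'
\]
has positive coefficients. After perturbing $D$ and $A'$, we may assume that the non-zero ratios $F(E)/D(E)$, for $E\subset S^1$, are pairwise distinct. For $s>0$, the divisor $\Phi_s$ is linearly equivalent to an ample divisor plus $s\Delta'$.

Sections of multiples of $D$ and $\Phi_s$ on $X^1$ remain sections on any model of a further subdivision. Indeed, they are rational functions that are regular on $X\setminus S$ and satisfy the required bounds at all monomial valuations. It follows that $D$ is log mobile on any such model. It also follows that, for $s>0$, a multiple of $\Phi_s$ defines an immersion at the generic point of each component of $S^1$.

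For each $s\in I$ in turn, star subdivide every two-dimensional cone on which $\Phi_s$ changes sign, at the ray where $\Phi_s$ vanishes. Afterwards no $\Phi_s$ with $s\in I$ changes sign on any cone. This gives the first condition of Definition \ref{def split}.

For the second condition, let $\sigma$ be a cone on which $\Phi_s\leq0$. If $\Phi_s$ is negative somewhere on $\sigma$, the corresponding stratum lies in $\Supp\Phi_s^-$. So assume that $\Phi_s$ vanishes on $\sigma$, and let $\tau$ be the smallest cone of the first subdivision that contains $\sigma$. If $\Phi_s$ is negative somewhere on $\tau$, then $\tau\cap\{\Phi_s\leq0\}$ is a union of cones of dimension $\dim\tau$. One of them has $\sigma$ as a face, and it has a ray where $\Phi_s<0$. Hence the stratum of $\sigma$ meets $\Supp\Phi_s^-$. Otherwise $\Phi_s$ is non-negative on $\tau$ and vanishes at an interior point, so it vanishes on $\tau$. Since the ratios are distinct, $\tau$ is a ray, and the stratum is a component of $S^1$.

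For the last assertion, take $I$ to be the set of critical values on $X^1$. By (1), no new critical value is created.
\end{proof}

We use splitting through the following observation.

\begin{lemma}\label{cut}
Assume that $(D,F)$ is split at $s$ and that $\Phi_s$ is nef over the base. Then $\Phi_s^+$ is nef over the base. Let $g$ be a projective morphism with connected fibers that contracts exactly the $\Phi_s^+$-trivial curves over the base. Then:
\begin{enumerate}
\item a fiber of $g$ that meets $\Supp\Phi_s^-$ is contained in it;
\item if a stratum is not contained in $\Supp\Phi_s^+$ and misses $\Supp\Phi_s^-$, then it is a divisor, and its general point is a whole fiber of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a curve $\Gamma$ lies in $\Supp\Phi_s^+$, then $\Phi_s^+\cdot\Gamma=\Phi_s\cdot\Gamma\geq0$. So $\Phi_s^+$ is nef. On a fiber of $g$, the divisor $-\Phi_s^-\equiv\Phi_s$ is nef, which gives (1). In (2), a curve $\Gamma$ over the base through a general point of the stratum satisfies $\Phi_s^+\cdot\Gamma\geq\Phi_s\cdot\Gamma>0$.
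\end{proof}

\section{Towards generic invariance}

In this section we extend an MMP from one fiber to a one-parameter family. Fix a smooth complex curve $C$ and a point $0\in C$. The following definition records the data that the induction preserves.

\begin{defn}\label{stage}
A \emph{stage} consists of a contraction $g\colon\cX\to\cY$ of varieties flat over $C$, a closed point $y\in\cY$ over $0$, a reduced divisor $\cS$ on $\cX$, effective divisors $D,F$ supported on $\cS$ with $\Supp D=\cS$, and a rational number $r\geq0$. We require that $\dim\cX=4$, that $\cY$ is affine, and that the following hold.
\begin{itemize}
\item[(a)] The fiber $X_0$ over $0$ is a prime divisor, and $(\cX,\cS+X_0)$ is a $\Q$-factorial qdlt Calabi--Yau pair over $\cY$.
\item[(b)] $X_0$ is of Fano type over $\cY$.
\item[(c)] On $(X_0,\cS|_{X_0})$, the divisor $D$ is log mobile, and $(D,F)$ is split at every critical value $s>r$.
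\item[(d)] The fiber $g^{-1}(y)$ equals $X_0\cap\Supp\Phi_r^-$, it misses $\Supp\Phi_r^+$, and $\Phi_r$ is nef on it.
\end{itemize}
\end{defn}

By (a), the pair $(\cX,X_0)$ is plt, so $\cX$ is klt and $X_0$ is normal. The divisor $\cS|_{X_0}$ is reduced, and its strata are the log canonical centers of $(\cX,\cS+X_0)$ that are strictly contained in $X_0$.

All statements about a stage are local at $y$. We apply the cone and contraction theorems over the local ring of $y$, and we shrink $\cY$ whenever needed. In particular, we assume that all strata meet $g^{-1}(y)$. Since $\Phi_r^-\neq0$, there is a critical value greater than $r$. We denote the smallest one by $r'$.

\begin{proposition}\label{flips}
Given a stage, there is a finite sequence of flips over a neighborhood of $y$ after which {\rm(a)}, {\rm(b)} and {\rm(c)} still hold, and $\Phi_{r'}$ is nef on the fiber over $y$.
\end{proposition}

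\begin{proof}
Let $\lambda\in[r,r']$ be maximal such that $\Phi_\lambda$ is nef on the fiber, and assume that $\lambda<r'$. By (b), the curves in the fiber span a rational polyhedral cone. Hence some curve $\Gamma$ in the fiber spans an extremal ray and satisfies
\[
\Phi_\lambda\cdot\Gamma=0,\qquad D\cdot\Gamma<0.
\]

We first show that some component of $\cS$ is positive on $\Gamma$. The curve $\Gamma$ lies in $\cS$, and by (c) it is not a stratum. So it lies in exactly one component $\cE$ of $\cS$, and $\cE\cdot\Gamma<0$. The coefficient of $\cE$ in $\Phi_\lambda$ is not zero. If $\lambda>r$, this is because $\lambda$ is not critical. If $\lambda=r$, it is because $\Gamma\subset\Supp\Phi_r^-$. As $\Phi_\lambda\cdot\Gamma=0$, there is another component $\cE'$ with $\cE'\cdot\Gamma\neq0$. It does not contain $\Gamma$, so $\cE'\cdot\Gamma>0$.

Therefore $\Gamma$ is negative for the klt pair $(\cX,(1-\delta)\cS-\epsilon\cE')$, where $0<\delta\ll\epsilon\ll1$, and its ray can be contracted. The exceptional locus meets $X_0$ inside the stable base locus of $D|_{X_0}$, which has dimension at most one and contains no stratum. After shrinking $\cY$, the contraction is thus small, and its exceptional locus contains no log canonical center of $(\cX,\cS+X_0)$.

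Let $\cX\dashrightarrow\cX^+$ be the flip. It is crepant for $K_\cX+\cS+X_0$ and is an isomorphism at the generic point of the center of every log canonical place. So $(\cX^+,\cS^++X_0^+)$ is qdlt, and the flipped locus contains none of its log canonical centers. The strict transform of $\cE'$ is negative on the flipped curves, so it contains the flipped locus. A prime divisor of $X_0^+$ in the flipped locus would be a component of $(\cE')^+\cap X_0^+$, hence a log canonical center. There is thus no such divisor, and $X_0\dashrightarrow X_0^+$ is an isomorphism in codimension one. By Lemma \ref{FT models} and Remark \ref{persist}, conditions (a), (b) and (c) hold on $\cX^+$.

The divisor $\Phi_\lambda$ is still nef on the fiber. The images in $\cY$ of the components of $\cS$ are unchanged. If $\lambda=r$, the connected fiber meets $\Supp\Phi_r^-$ and $-\Phi_r^-$ is nef on it, so (d) still holds. Hence we can repeat the argument.

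Each map $X_0\dashrightarrow X_0^+$ is a $D$-flip. It does not increase the order of $D$ along any divisor over $X_0$, and it decreases some of these orders. By (b), $X_0$ has only finitely many small modifications that are projective over $\cY$. So the process terminates.
\end{proof}

\begin{theorem}\label{stage theorem}
For every stage, $\cX$ is of Fano type over a neighborhood of $y$.
\end{theorem}

\begin{proof}
We use induction on the number of critical values greater than $r$. By Lemma \ref{FT models}, we may replace $\cX$ with the model given by Proposition \ref{flips}. Write $\Phi=\Phi_{r'}$ and $\Psi=\Phi^+$.

By (b) and the basepoint-free theorem, $\Phi|_{X_0}$ is semi-ample over a neighborhood of $y$. Hence $\Psi|_{X_0}$ is nef, by Lemma \ref{cut}. For sufficiently divisible $k$, the sheaf $\cO_{X_0}(k\Psi)$ is then generated over $\cY$, and its higher direct images vanish. Multiplication by a local parameter of $C$ gives an exact sequence
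\[
0\to\cO_\cX(k\Psi)\to\cO_\cX(k\Psi)\to\cO_{X_0}(k\Psi)\to0.
\]
By Nakayama's lemma, $R^1g_*\cO_\cX(k\Psi)$ vanishes near $y$. So sections lift from $X_0$, and $\Psi$ is semi-ample after shrinking $\cY$. Let $g'\colon\cX\to\cY'$ be the contraction over $\cY$ that it defines, and let $(\cY')^\circ$ be its Fano type locus.

The set $X_0\cap\Supp\Phi^-$ lies over $y$, because $\Supp\Phi^-\subset\Supp\Phi_r^-$. It misses $\Supp\Psi$, so its image in $\cY'$ is finite. Let $y'$ be a point of this image. By Lemma \ref{cut}, the fiber over $y'$ lies in $\Supp\Phi^-$.

We claim that $g'$, $y'$ and $r'$ form a stage over a small affine neighborhood of $y'$. Conditions (a), (b) and (d) are clear. For (c), observe that if $s>r'$, then a stratum of $\cS|_{X_0}$ not contained in $\Supp\Phi_s^+$ lies in $\Supp\Phi^-$. When we shrink $\cY'$, it is therefore either kept whole or discarded. This proves the claim.

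The new stage has fewer critical values above its parameter. By induction, $y'\in(\cY')^\circ$. If $r'$ is the largest critical value, then $\Phi^-=0$, and this step is vacuous.

Now let $\cV$ be a stratum of $\cS$ that is not contained in $\Supp\Psi$. One exists because $r'$ is critical. Let $V$ be a component of $\cV\cap X_0$. By (a), $V$ and $\cV$ lie in the same components of $\cS$, so $V\not\subset\Supp\Psi$. If $V$ meets $\Supp\Phi^-$, then $g'(\cV)$ contains one of the points $y'$. Otherwise, by Lemma \ref{cut}, a general point of $V$ is a whole fiber of $g'$. Then $g'$ is an isomorphism near that point, and $\cX$ is klt. In both cases $g'(\cV)$ meets $(\cY')^\circ$. We conclude by Lemma \ref{tower}, applied to $(\cX,\cS)$.
\end{proof}

We return to varieties over $\K$.

\begin{corollary}\label{boundary fiber}
Let $f\colon X\to Z$ be of dense Fano type, with $\dim X=3$. Let $(X,S)$ be a $\Q$-factorial dlt Calabi--Yau pair over $Z$, with $S$ reduced. Let $z\in Z$ be a closed point. Assume that there is $F\geq0$, supported on $S$, such that $\Supp F=f^{-1}(z)$ and $-F$ is nef over $Z$. Then $z\in Z^\circ$.
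\end{corollary}

\begin{proof}
We may assume that $Z$ is affine and that $\dim T>0$. Since $-\epsilon F\sim_{\Q,Z}K_X+S-\epsilon F$, abundance shows that $-F$ is semi-ample. Spread out the data, together with a log resolution, over a smooth affine $T$. We may assume that every fiber is a dlt Calabi--Yau pair with $\Q$-Cartier boundary components, that the resolution is simultaneous, and that the strata have irreducible fibers. We may also assume that $-F_t$ is semi-ample and supported exactly over $z_t$.

All of this is defined over a countable algebraically closed field $k_0\subset\C$. Fix a general point $0\in\Sigma$. Choose a smooth affine curve $C\subset T$ through $0$ that lies in no proper subvariety defined over $k_0$. Let $(\cX,\cS)\to\cZ$ be the family over $C$. The pair $(\cX,\cS+X_0)$ is dlt, and $(\cX,\cS)$ has the same cone complex as $(X_0,S_0)$.

Apply Proposition \ref{pencil} to $(X_0,S_0)$, so that $(D,F)$ is split at all critical values. Apply Lemma \ref{toroidal} to $(\cX,\cS+X_0)$ with the same star subdivisions, and let $\cX'\to\cX$ be the result. Its exceptional divisors dominate $C$. Its fiber $X_0'$ is therefore irreducible, and it is a model of the given subdivision for $(X_0,S_0)$. By Lemma \ref{FT models}(2), $X_0'$ is of Fano type over $Z_0$.

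We have obtained a stage with $y=z_0$ and $r=0$. By Theorem \ref{stage theorem}, $\cX'$ is of Fano type over a neighborhood of $z_0$ in $\cZ$, and hence so is $\cX$. Thus $X_t$ is of Fano type over a neighborhood of $z_t$ for all but finitely many $t\in C$. Some such $t$ is generic in $T$ over $k_0$. Then $(X_t\to Z_t,z_t)$ and $(X\to Z,z)$ come from the same data over $\overline{k_0(T)}$ by extensions of algebraically closed fields. Such extensions do not affect the Fano type property.
\end{proof}

\section{The case of a positive-dimensional base}

By Remark \ref{reduced}, the essential case of Theorem \ref{main relative} is the following.

\begin{theorem}\label{reduced theorem}
Let $f\colon X\to Z$ be of dense Fano type, with $\dim X=3$ and $\dim Z>0$. Let $(X,S)$ be Calabi--Yau over $Z$, with $S$ reduced. Then $Z^\circ=Z$.
\end{theorem}

We keep these assumptions in the next two lemmas. Call a closed point $z\in Z$ \emph{central} if it is the image of a log canonical center. Let $n(z)$ be the number of interior divisors that are mapped to $z$. Both notions depend only on the equivalence class of $(X,S)$.

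\begin{lemma}\label{contract}
Let $z$ be central. There is a $\Q$-factorial dlt Calabi--Yau pair $(X',S')$ over $Z$, with $S'$ reduced, that is crepant birational to $(X,S)$ and has the following properties:
\begin{enumerate}
\item its interior divisors are those of $(X,S)$ that are not mapped to $z$;
\item its fiber over $z$ is the support of a divisor $F\geq0$, supported on $S'$, with $-F$ nef over $Z$;
\item $X'$ is of Fano type over a neighborhood of $z$.
\end{enumerate}
In particular, if $n(z)=0$, then $z\in Z^\circ$.
\end{lemma}

\begin{proof}
A dlt model can be chosen to contain a prescribed log canonical place, see for instance \cite[Proposition 3.5]{Fil20}. So we may assume that $(X,S)$ is $\Q$-factorial and dlt, and that a component $E$ of $S$ is mapped to $z$.

Run a $(K_X+S-\epsilon E)$-MMP over $Z$. Each step is positive for $E$. Hence it is an isomorphism over $Z\setminus\{z\}$ and does not contract $E$. On the final model $-E$ is nef over $Z$, so $E$ is the whole fiber over $z$. Let $(X',S')$ be a $\Q$-factorial dlt model of the resulting Calabi--Yau pair, and let $F$ be the pullback of $E$. Then (1) and (2) hold, and $X'\to Z$ is of dense Fano type. Part (3) follows from Corollary \ref{boundary fiber}. If $n(z)=0$, then $(X',S')$ is equivalent to $(X,S)$.
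\end{proof}

\begin{lemma}\label{finite}
The set $Z\setminus Z^\circ$ consists of finitely many central points.
\end{lemma}

\begin{proof}
We may assume that $(X,S)$ is $\Q$-factorial and dlt. Let $W$ be either $Z$ or a positive-dimensional image of a log canonical center. Let $H_1,\dots,H_d$ be general hyperplane sections of $Z$, where $d=\dim W$. Then $(X,S+\sum f^*H_i)$ is Calabi--Yau over $Z$, with reduced boundary. A point $w\in W\cap H_1\cap\dots\cap H_d$ is central for this pair. Every divisor over $w$ lies in $f^*H_1$, so $n(w)=0$. By Lemma \ref{contract}, $W$ meets $Z^\circ$. Now apply Corollary \ref{locus}.
\end{proof}

It remains to restore the interior divisors that were contracted in Lemma \ref{contract}.

\begin{proof}[Proof of Theorem \ref{reduced theorem}]
By Lemma \ref{finite}, it suffices to show that a central point $z$ lies in $Z^\circ$. We argue by induction on $n=n(z)$, for all pairs as in the statement. The case $n=0$ is Lemma \ref{contract}. Assume that $n>0$, and let $G_1,\dots,G_n$ be the interior divisors over $z$.

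Take $(X',S')$ and $F$ as in Lemma \ref{contract}. After shrinking, $Z$ is affine and $X'$ is of Fano type over $Z$. Let $D$ be given by Proposition \ref{pencil}. For rational $s\geq0$, regard sections of multiples of $\Phi_s$ as rational functions, and set
\[
h_i(s)=\inf\big\{\tfrac1k\ord_{G_i}(\varphi)\;:\;k>0,\ 0\neq\varphi\in H^0(k\Phi_s)\big\}.
\]
The section ring of $D$ and $-F$ is finitely generated. So $h_i$ extends to a continuous function that is rational and piecewise affine \cite[Proposition 4.7]{ELMNP06}. We have $h_i(0)=\ord_{G_i}F>0$. For large $s$ the divisor $\Phi_s$ is effective, so $h_i(s)\leq0$. Hence, after renumbering, there is a rational number $s>0$ such that
\[
h_1(s)=0,\qquad h_i(s)\geq0\quad\text{for all }i.
\]

Write $\Phi=\Phi_s$ and $\Psi=\Phi^+$. Take a $\Q$-factorial qdlt model, as in Lemma \ref{toroidal}, on which $(D,F)$ is split at $s$. Since $D$ is log mobile and $-F$ is semi-ample, $\Phi$ is log mobile. A $\Phi$-MMP over $Z$ therefore consists of flips that are isomorphisms at the generic points of the strata. It ends with a qdlt model $(X'',S'')$ on which $\Phi$ is semi-ample and $(D,F)$ is still split at $s$. By Lemma \ref{cut}, $\Psi$ is nef, and so it defines a contraction $X''\to Y$ over $Z$.

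On $X''$ we have $\ord_{G_i}\Phi=-h_i(s)$. The supports of $\Psi$ and $\Phi^-$ are disjoint. Thus $\ord_{G_i}\Psi=0$ for all $i$, and the center of $G_1$ is not contained in $\Supp\Phi^-$.

Each $G_i$ has log discrepancy $1$ for $(X'',S'')$. Take a log resolution that contains all the $G_i$. Give coefficient $1$ to the strict transform of $S''$ and to every exceptional divisor other than the $G_i$, and run the MMP over $X''$. It contracts exactly the exceptional divisors that are neither log canonical places nor among the $G_i$. We obtain a $\Q$-factorial dlt pair $(\tilde X,\tilde S)$ over $X''$ that is equivalent to $(X,S)$. The pullback $\tilde\Psi$ of $\Psi$ is supported on $\tilde S$.

The contraction $\tilde X\to Y$ satisfies the hypotheses of the theorem. Let $Y^\circ$ be its Fano type locus, which has finite complement by Lemma \ref{finite}. By Lemma \ref{tower}, it suffices to prove the following: if a log canonical center $\tilde V\not\subset\Supp\tilde\Psi$ is mapped to a point $y\in Y$, then $y\in Y^\circ$.

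The image of $\tilde V$ in $X''$ is a stratum that is not contained in $\Supp\Psi$ and is mapped to a point. By Lemma \ref{cut}, it meets $\Supp\Phi^-$, and the fiber of $X''\to Y$ over $y$ lies in $\Supp\Phi^-$. In particular, $y$ lies over $z$, and $G_1$ is not mapped to $y$. Hence $n(y)<n$, and $y\in Y^\circ$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main relative}]
The morphism $X\to Z$ is a contraction of dense Fano type. Fix a closed point $z\in Z$. By Lemma \ref{complement}, we may assume that there is a Calabi--Yau pair $(X,B)$ over $Z$. Pass to a $\Q$-factorial dlt model, and let $X'\to Y$ be as in Remark \ref{reduced}. Then $\dim Y\geq\dim Z>0$. Theorem \ref{reduced theorem} gives $Y^\circ=Y$, and hence $z\in Z^\circ$.
\end{proof}

\section{Applications to a question of Choi, Li and Zhou}

We now take the base to be a point.

\begin{proof}[Proof of Theorem \ref{main absolute}]
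By Lemma \ref{complement}, there is a Calabi--Yau pair $(X,B)$. Since $\kappa(X,B)>0$, there is a non-constant rational function $\varphi$ whose poles lie in $\Supp B$. Let $W\to X$ be a log resolution on which $\varphi$ defines a morphism to $\mathbb P^1$. For general $c$ and small $\epsilon>0$, set
\[
B_1=B+\epsilon\dv(\varphi-c)\geq0.
\]
On $W$, we have added $\epsilon$ times a general fiber of $\varphi$ to the crepant boundary, and subtracted an effective divisor. So $(X,B_1)$ is Calabi--Yau, and $\varphi-c$ vanishes along none of its log canonical places.

On a $\Q$-factorial dlt model of $(X,B_1)$, the fractional part $M$ of the boundary therefore contains $\epsilon$ times the whole divisor of zeros of $\varphi-c$. Hence $\kappa(M)>0$, and the variety $Y$ of Remark \ref{reduced} has positive dimension. By Theorem \ref{reduced theorem}, $Y^\circ=Y$. Thus $X$ is of Fano type.
\end{proof}

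\begin{proof}[Proof of Corollary \ref{main volumes}]
The members in question are fibers of a projective morphism $\cX\to T$ over a set $\Sigma$. By Noetherian induction, we may assume that $T$ is a variety in which $\Sigma$ is dense, and it suffices to treat general $t\in\Sigma$.

Let $(X,B)$ be a Calabi--Yau pair on the geometric generic fiber, and let $(X',B')$ be a $\Q$-factorial dlt model. Choose a Cartier divisor $H\geq B$ on $X$. The poles on $X_t'$ of a section of $kB_t$ lie in $\Supp B_t'$ and are bounded by the pullback of $kH_t$. So there is a constant $c$ such that $\vol(cB_t')\geq\vol(B_t)\geq v$ for general $t\in\Sigma$. The volume of a $\Q$-Cartier divisor is upper semi-continuous in flat projective families of varieties \cite{Jia25}. Hence $B'$ is big, and so is $B$.

By Theorem \ref{main absolute}, $X$ is of Fano type. A klt complement of $X$ and an anticanonical minimal model of a small $\Q$-factorialization both spread out. Thus, for general $t$, the fiber $X_t$ has a klt complement of fixed index, and $\vol(-K_{X_t})=\vol(-K_X)$.
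\end{proof}

Finally, we describe the case of Conjecture \ref{conj} for threefolds that our method does not reach. We write $\kappa_\sigma$, $\sigma_E$ and $N_\sigma$ for the numerical dimension, the asymptotic multiplicities and the negative part of \cite{Nak04}.

\begin{theorem}\label{remaining}
Let $X$ be a projective threefold of dense Fano type that is not of Fano type. Then any Calabi--Yau pair on $X$ is equivalent to a $\Q$-factorial dlt pair $(X',S')$ with $S'$ reduced. Every such pair has the following properties:
\begin{enumerate}
\item $\kappa(X',S')=0$;
\item $\kappa_\sigma(X',S')>0$;
\item no non-zero effective divisor supported on $S'$ is nef.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{reduced theorem}, the variety $Y$ of Remark \ref{reduced} is a point. So the fractional part of the boundary is contracted, and a dlt model gives $(X',S')$. Part (1) follows from Theorem \ref{main absolute}, applied to $X'$.

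For (2), let $L$ be the pullback of a Cartier multiple of $S'$ to a resolution $W$. Suppose that $\kappa_\sigma(L)=0$, so that $N_\sigma(L)=L$. Let $A=K_W+4H$, where $H$ is very ample and $A$ is ample. For some $j$, every component $E$ of $L$ is a fixed component of $|jL+A|$. The same is then true on $W_t$ for general $t\in\Sigma$, where $L_t$ is big. The sheaf $\cO(jL_t+A_t)\otimes\mathcal J(\|jL_t\|)$ is globally generated \cite[Corollary 11.2.13]{Laz04}. Hence this multiplier ideal vanishes along $E_t$, and $\sigma_{E_t}(L_t)>0$. So $N_\sigma(L_t)$ has the same support as $L_t$, and is big. This is impossible for a negative part.

For (3), let $P$ be such a nef divisor, which we may take to be Cartier. Each component $E$ of $S'$ carries a Calabi--Yau surface pair, by adjunction. On a generalized log canonical surface pair with rational data, a pseudo-effective adjoint divisor is numerically equivalent to an effective divisor \cite{HL20}. Thus $P|_E$ is numerically equivalent to an effective divisor. For general $t$, a curve in $E_t$ that is negative for $P_t$ would be the specialization of one of its components, and these have non-negative degree. So $P_t$ is nef. By the effective basepoint-free theorem \cite{Kol93}, there is $k$, independent of the general point $t\in\Sigma$, such that $|kP_t|$ is free. Then $h^0(X',kP)\geq2$, contradicting (1).
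\end{proof}

\end{document}
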